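\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\def\er{\varepsilon}
\def\la{\lambda}
\def\div{\operatorname{div}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\Res{\operatorname{Res}}
\def\dist{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[Crystals with a planar defect]{Absolutely continuous spectrum for
the isotropic Maxwell operator in a three-dimensional crystal with a
planar defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a three-dimensional crystal containing a defect that is
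periodic along a lattice plane and decays super-exponentially away from
it. Under a rationality condition on the lattice, and a non-degeneracy
condition met by every non-magnetic inhomogeneous crystal, the isotropic
Maxwell operator is shown to have purely absolutely continuous spectrum.
Thus no guided band is flat, either in a gap of the crystal or inside its
spectrum. The same is proved for the Schr\"odinger operator. The main tool
is a new a priori bound on the complex Bloch momenta of the crystal.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{The main result}

Write the points of $\R^3$ as $(x,y)$, with $x\in\R$ and $y\in\R^2$. Given
positive functions $\er$ and $\mu$, let
\begin{equation*}
 M(E,H)=\bigl(i\er^{-1}\nabla\times H,\ -i\mu^{-1}\nabla\times E\bigr)
\end{equation*}
be the self-adjoint Maxwell operator. It acts on the pairs in
$L^2(\R^3,\er;\C^3)\oplus L^2(\R^3,\mu;\C^3)$ that satisfy
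$\div(\er E)=\div(\mu H)=0$.

Fix a lattice $\Gamma=\frac{2\pi}{h}\Z\times\Gamma'$, where $h>0$ and the
lattice $\Gamma'\subset\R^2$ is \emph{rational}: the scalar products of its
vectors are integer multiples of one number. The simplest example is
$(2\pi\Z)^3$. Since one may pass to a sublattice, the plane $x=0$ can be
any lattice plane of a cubic crystal, or the basal plane of a tetragonal or
hexagonal one. The medium is described by the following conditions.
\begin{description}
\item[(H1)] the coefficients $\er_0,\mu_0$ of the crystal are positive,
 $\Gamma$-periodic and of class $C^3$;
\item[(H2)] $\er$ and $\mu$ are positive, $\Gamma'$-periodic in $y$ and of
 class $C^2$;
\item[(H3)] for every $b>0$ and $|\alpha|\le2$, the functions
 $e^{b|x|}\partial^\alpha(\er-\er_0)$ and
 $e^{b|x|}\partial^\alpha(\mu-\mu_0)$ are bounded;
\item[(H4)] the mean values of $|\nabla\log\er_0|^2$ and
 $|\nabla\log\mu_0|^2$ are different.
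\end{description}
Condition (H4) holds whenever $\mu_0$ is constant and $\er_0$ is not. No
smallness is required of the crystal or of the defect.

\begin{Th}\label{th:M}
If (H1)--(H4) hold, then $M$ has neither eigenvalues nor singular
continuous spectrum.
\end{Th}

\begin{Th}\label{th:S}
Let $V\in C^1(\R^3)$ be real and $\Gamma$-periodic. Let $W$ be real and
$\Gamma'$-periodic in $y$, with $e^{b|x|}W\in L^\infty$ for every $b>0$.
Then $-\Delta+V+W$ has neither eigenvalues nor singular continuous
spectrum.
\end{Th}

For media periodic in all directions, absolute continuity is due to
Thomas~\cite{Th} in the Schr\"odinger case and to Morame~\cite{Mo} in the
Maxwell case. Filonov and Klopp~\cite{FK1,FK2} proved it for
super-exponentially localized periodic defects in a \emph{homogeneous}
background. A photonic crystal waveguide, however, is a defect in a
\emph{periodic} background, whose band gaps confine the wave (see
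\cite{KO,BHPW}, and \cite{Ku} for the general theory). A flat guided band
would mean that such a waveguide traps light instead of carrying it. The
closest result excluding this is that of Hoang and Radosz~\cite{HR}, for a
scalar Helmholtz operator with a line defect in a two-dimensional crystal.
We know of no earlier result for a background that is periodic in three
directions and has no further structure.

Our starting point is that of~\cite{HR}. After the Floquet transform in
$y$, with quasi-momentum $\kappa$, the resolvent of the crystal is an
integral over the quasi-momentum $z$ dual to $x$. It is continued in
$\kappa$ by deforming the contour ahead of the poles. When
$\tau=|\im\kappa|$ is large, the continued operator differs from the true
resolvent, which is small, by the residues at the poles that have crossed
the real axis. These residues grow exponentially with $|\im z|$, so one has
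to show that the poles do not drift away. In dimension two, a horizontal
strip contains boundedly many poles per period. In dimension three it
contains about $\tau$ of them, and they keep colliding and may change
places. Theorem~\ref{th:B} below controls them without resolving the
collisions.

Both operators are reduced to one system. Put
$s_f=\nabla\log f^{1/2}$, $\fn=(\er\mu)^{1/2}$ and
$U=(U_1,U_2)=(\er^{1/2}E,\mu^{1/2}H)$. Define
\begin{align*}
 (\cD U)_1&=(\nabla-s_\er)\times U_1-i\la\fn U_2,\qquad
 d_1=\div U_1+s_\er\cdot U_1,\\
 (Q[\er,\mu]U)_1&=(|s_\er|^2+\div s_\er-\la^2\fn^2)U_1
   -2(U_1\cdot\nabla)s_\er-2i\la\nabla\fn\times U_2 .
\end{align*}
The second components are obtained by exchanging the indices $1,2$,
exchanging $\er,\mu$, and changing the sign of $\la$. The equation
$M(E,H)=\la(E,H)$ becomes $\cD U=0$, $d_1=d_2=0$. One has
\begin{multline}\label{eq:id}
 \bigl((-\Delta+Q[\er,\mu])U\bigr)_1\\
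 =(\nabla+s_\er)\times(\cD U)_1+i\la\fn(\cD U)_2-(\nabla-s_\er)d_1,
\end{multline}
and similarly for the second component. This is a form of the identity
of~\cite[Theorem 0.3]{FK2}; see also~\cite{CP}. It follows from
$-\Delta=\nabla\times\nabla\times-\nabla\div$ and from the formula, valid
when $s$ is a gradient,
\begin{equation*}
 \nabla\times(s\times u)+\nabla(s\cdot u)
 =s\div u-u\div s+2(u\cdot\nabla)s+s\times(\nabla\times u).
\end{equation*}
In the Maxwell case we set $Q=Q[\er_0,\mu_0]$ and $W=Q[\er,\mu]-Q$, and we
write $\cD^0$ for the operator $\cD$ built from $\er_0,\mu_0$. In the
Schr\"odinger case we set $Q=V-\la$ and $\cD=\cD^0=0$. In both cases $Q$ is
a periodic $C^1$ matrix, while $W$ and $\cD-\cD^0$ are multiplication
operators that decay super-exponentially in $x$. For real $\la$ the mean
value $\bar Q$ of $Q$ is Hermitian. In the Maxwell case
\begin{equation}\label{eq:mean}
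 \bar Q=\operatorname{diag}(q_1\mathrm{Id}_{\C^3},\,q_2\mathrm{Id}_{\C^3}),
 \qquad q_1\ne q_2\ \text{ by (H4)}.
\end{equation}

Let $\Lambda=h\Z\times\Lambda'$ be the dual lattice. After a dilation, the
scalar products in $\Lambda'$ are integers. For
$k=(z,\kappa)\in\C\times\C^2$, consider
\begin{equation*}
 P(k)=(-i\nabla+k)^2+Q:\ H^2(\R^3/\Gamma)\to L^2(\R^3/\Gamma).
\end{equation*}
The points $z\in\C/h\Z$ at which $P(z,\kappa)$ is not invertible are called
\emph{roots}, and their set is denoted by $Z(\kappa)$.

Take a primitive vector $n_*\in\Lambda'$, of length $N$, and rotate the
$y$-plane so that $n_*=(0,N)$. The second coordinates of the vectors
$m=(m_1,m_2,m_3)\in\Lambda$ then form a group $\beta\Z$, where $\beta N$ is
the area of a cell of $\Lambda'$. We use the rays
\begin{equation}\label{eq:ray}
 \kappa(\tau)=(a+i\tau,\sigma),\qquad \tau\ge0,\quad
 a\in\R\setminus\beta\Z,\quad\sigma\in\R .
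\end{equation}

\begin{Th}\label{th:B}
Let $Q$ be any $\Gamma$-periodic $C^1$ matrix with Hermitian mean, and fix
a ray~\eqref{eq:ray}. There are constants $C,R_0$ with the following
property. If $z(\tau)\in Z(\kappa(\tau))$ is continuous on
$[\tau_1,\tau_2]$, if $Y_*\ge|\im z(\tau_1)|$, and if
$R_*=\max(Y_*,\tau_1)\ge R_0$, then
\begin{equation*}
 |\im z(\tau_2)|\le\bigl(1+CR_*^{-1/100}\bigr)\,Y_* .
\end{equation*}
\end{Th}

\begin{Rem}
The constants do not depend on $\tau_1$ and $\tau_2$. Hence $|\im z|$ is
bounded along every continuous branch of roots defined on a half-line
$[\tau_1,\infty)$, and it has a limit as $\tau\to\infty$.
\end{Rem}

\begin{Rem}
Condition (H4) and the rationality of $\Gamma'$ serve only to separate
roots in Lemma~\ref{le:iso}. Constant $\er_0$ and $\mu_0$, which (H4)
excludes, are the case of~\cite{FK2}.
\end{Rem}

\begin{Rem}
Our proof does not cover line defects in a three-dimensional crystal, nor
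interfaces between two different crystals.
\end{Rem}

\section{A bound on the roots: the proof of Theorem~\ref{th:B}}

The constants $c,C>0$ may depend on $Q$, on the lattice and on the ray. Put
$p(\zeta)=\zeta\cdot\zeta$. In the Fourier basis, $P(k)-Q$ is the
multiplication by $p_m=p(k+m)$, $m\in\Lambda$. For $k=(z,\kappa(\tau))$ we
write
\begin{equation*}
 \zeta=k+m=(X+i\eta_1,\ A+i\tau,\ B),\qquad \eta_1=\im z .
\end{equation*}
Here $(A,B)\in(a,\sigma)+\Lambda'$, so that
$|A|\ge a_0:=\dist(a,\beta\Z)$, and
\begin{equation}\label{eq:p}
 p(\zeta)=X^2+A^2+B^2-\eta_1^2-\tau^2+2i(X\eta_1+A\tau).
\end{equation}
The imaginary part gives Thomas's estimate
\begin{equation}\label{eq:thomas}
 \|P(z,\kappa(\tau))^{-1}\|\le C/\tau\qquad(z\in\R,\ \tau\ge\tau_0).
\end{equation}
More generally, for each $K$ and all large $\tau$,
\begin{equation}\label{eq:low}
 |p(\zeta)|\le K\quad\Longrightarrow\quad|\eta_1|\ge\tfrac56a_0 .
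\end{equation}
Indeed, otherwise $|X|\le\tau+1$ and
$|X\eta_1+A\tau|\ge a_0\tau/6-a_0$. Every root has
$|p_m|\le\|Q\|_\infty$ for some $m$, so \eqref{eq:low} applies to the roots.

For $\rho\ge1$ we decompose $Q=\bar Q+Q'_\rho+Q''_\rho$, where $Q'_\rho$
contains only frequencies $0<|n|<\rho$, and
\begin{equation}\label{eq:jackson}
 \|Q'_\rho\|_\infty\le C,\qquad
 \|Q''_\rho\|_\infty=o(1/\rho)\quad(\rho\to\infty).
\end{equation}
To obtain this, convolve $Q$ with $\rho^3\varphi(\rho\,\cdot)$, where
$\varphi$ is an even Schwartz function of integral one whose Fourier
transform is supported in the open unit ball. The second estimate follows
from the uniform continuity of $\nabla Q$.

The letter $q$ always denotes an eigenvalue of $\bar Q$, and we work in an
orthonormal basis of eigenvectors of $\bar Q$.

\begin{Le}\label{le:dec}
Let $0<\delta\le L$ and $S=\{m:\min_q|p_m+q|<L\}$. Suppose that distinct
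points of $S$ are at distance at least $\rho$. Let $\Theta$ be the
multiplication by $\delta^{-1/2}$ on $S$ and by $L^{-1/2}$ off $S$. Then
$\Theta P(k)\Theta=D+F$, where $D$ is diagonal, with entries
$(p_m+q)/\delta$ on $S$ and entries of modulus at least $1$ off $S$, and
\begin{equation}\label{eq:F}
 \|F\|\le\delta^{-1}\|Q''_\rho\|_\infty
      +2(\delta L)^{-1/2}\|Q'_\rho\|_\infty .
\end{equation}
In particular, if $\|F\|<1$ and $P(k)$ is not invertible, then
$|p_m+q|<\delta$ for some $m$ and $q$.
\end{Le}

\begin{proof}
Take $F=\Theta(Q'_\rho+Q''_\rho)\Theta$. If $\Pi_S$ is the projection on
$S$, then $\Pi_SQ'_\rho\Pi_S=0$. Therefore
$Q'_\rho=(1-\Pi_S)Q'_\rho+\Pi_SQ'_\rho(1-\Pi_S)$, which
gives~\eqref{eq:F}. If all $|p_m+q|\ge\delta$, then $\|D^{-1}\|\le1$.
\end{proof}

The next lemma says that the roots of the free operator never move away
from the real axis.

\begin{Le}\label{le:mon}
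Let $A\ne0$ and $g\ge0$. The function
$\psi(\tau)=|\re\sqrt{(A+i\tau)^2+g}\,|$ is non-increasing on $[0,\infty)$,
and satisfies $\psi\ge|A|$ and
\begin{equation}\label{eq:psi}
 (\psi^2+\tau^2)(1-A^2/\psi^2)=g .
\end{equation}
Moreover, for every $\zeta_1\ne0$,
\begin{equation}\label{eq:near}
 \bigl||\im\zeta_1|-\psi(\tau)\bigr|
 \le|\zeta_1^2+(A+i\tau)^2+g|\,/\,|\zeta_1| .
\end{equation}
\end{Le}

\begin{proof}
Write the square root as $\psi+i\psi_1$. Then $\psi>0$, $\psi\psi_1=A\tau$
and $\psi^2-\psi_1^2=A^2+g-\tau^2$. Eliminating $\psi_1$
gives~\eqref{eq:psi}, whence $\psi\ge|A|$. In this range the left side
of~\eqref{eq:psi} is increasing in $\psi$ and non-decreasing in $\tau$, so
$\psi$ is non-increasing. Finally, the numerator in~\eqref{eq:near} is the
product of the two numbers $|\zeta_1\pm i(\psi+i\psi_1)|$, and the larger
of them is at least $|\zeta_1|$.
\end{proof}

A root can thus climb only by passing from one free trajectory to another,
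and each trajectory helps it by no more than its thickness. We now add up
these thicknesses.

\begin{Le}\label{le:box}
Let $R$ be large, $a_0/2\le Y\le2R$ and $I\subset[Y,2Y]$. Let
$v\mapsto\tau(v)\ge0$ be non-decreasing on $I$. Suppose that, for each
$v\in I$, one has $R\le(v^2+\tau(v)^2)^{1/2}\le2R$, and that
$Z(\kappa(\tau(v)))$ contains a point with $|\im z|=v$. Then the outer
measure of $I$ is at most $CYR^{-1/40}\log R$.
\end{Le}

\begin{proof}
Put $\delta=R^{-1/40}$ and $L=\rho=R^{1/20}$. The right side
of~\eqref{eq:F} tends to zero as $R\to\infty$. Let $\mathcal N$ consist of
$(0,0,1)$ and of the vectors $n/|n|$ with $n\in\Lambda$, $0<|n|<L$. It has
at most $CL^3$ elements. To each $v\in I$ we can attach a point
$\zeta=k+m$, with $|\eta_1|=v$ and $\tau=\tau(v)$, of one of two types:
\begin{itemize}
\item[(i)] $|p(\zeta)+q|<\delta$ and $B^2+q\ge0$, for some $q$;
\item[(ii)] $|p(\zeta)|\le2L$ and $|\zeta\cdot\nu|\le CL$, for some
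 $\nu\in\mathcal N$.
\end{itemize}
Indeed, if $S$ contains $m$ and $m+n$ with $0<|n|<L$, then
$|2\zeta\cdot n+|n|^2|\le4L$, and (ii) holds. Otherwise
Lemma~\ref{le:dec} gives $|p(\zeta)+q|<\delta$. Then either (i) holds, or
$|B|\le C$ and (ii) holds with $\nu=(0,0,1)$.

For both types,
\begin{equation}\label{eq:sizes}
 |X|,|B|\le3R,\qquad|A|\le CY,\qquad
 |\zeta_1|\ge c\max(Y,\ |A|R/Y).
\end{equation}
The real part of~\eqref{eq:p} bounds $|X|$, $|A|$ and $|B|$ by $3R$, and
$|\zeta_1|\ge Y$. This settles the case $Y\ge R/4$. If $Y<R/4$, then
$\tau\ge R/2$, and the remaining bounds follow from
$|X\eta_1+A\tau|\le L$.

\emph{Type (i).} Fix $(A,B,q)$, and let $\psi$ be the function of
Lemma~\ref{le:mon} with $g=B^2+q$. By \eqref{eq:near}
and~\eqref{eq:sizes}, the levels $v$ attached to $(A,B,q)$ satisfy
$|v-\psi(\tau(v))|\le\epsilon:=C\delta Y/(|A|R)$. For two such levels
$v<v'$,
\begin{equation}\label{eq:diam}
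 v'-v\le\psi(\tau(v'))-\psi(\tau(v))+2\epsilon\le2\epsilon .
\end{equation}
For each $A$ there are at most $CR$ values of $B$. So the levels of type
(i) have outer measure at most
\begin{equation*}
 C\delta Y\sum_{A\in a+\beta\Z,\ |A|\le CY}|A|^{-1}\le C\delta Y\log R .
\end{equation*}

\emph{Type (ii).} Fix $\nu$, and write $\zeta=\xi+i\eta$ with
$\eta=(\eta_1,\tau,0)$. Let $\zeta'_1,\zeta'_2$ be the coordinates of
$\zeta-(\zeta\cdot\nu)\nu$ in a real orthonormal basis of $\nu^\perp$. The
product $(\zeta'_1+i\zeta'_2)(\zeta'_1-i\zeta'_2)$ is $O(L^2)$, and one
factor has modulus at least $R/2$. Hence the other factor is $O(1)$, which
yields
\begin{equation*}
 \xi=\pm\,\nu\times\eta+O(L)
 =\pm(-\nu_3\tau,\ \nu_3\eta_1,\ \nu_1\tau-\nu_2\eta_1)+O(L).
\end{equation*}
Since $(\nu_1\tau-\nu_2\eta_1)^2+(\nu\cdot\eta)^2=(1-\nu_3^2)|\eta|^2$ and
$\nu\cdot\eta=O(L)$, we get
\begin{equation}\label{eq:res}
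 (|X|,|A|,|B|)
 =\bigl(|\nu_3|\tau,\ |\nu_3|v,\ (1-\nu_3^2)^{1/2}|\eta|\bigr)+O(L).
\end{equation}

Assume first that $Y\ge R^{2/3}$. The last two coordinates of the main term
in~\eqref{eq:res} are non-decreasing functions of $v\in I$, bounded by
$2R$. The plane set they describe is therefore covered by $CR/L$ squares of
side $L$, and at most $CRL$ pairs $(A,B)$ occur. For each pair,
\eqref{eq:diam} holds with $g=B^2$ and $\epsilon=CL/Y$. Summing over $\nu$,
we obtain an outer measure at most $CRL^5/Y\le CYL^5R^{-1/3}$.

Assume next that $Y<R^{2/3}$. Then $\tau\ge R/2$. From
$|A|\tau=|X|v+O(L)$ and~\eqref{eq:res} we find
\begin{equation*}
 \bigl||A|-|\nu_3|v\bigr|\le CLY/R .
\end{equation*}
The right side tends to zero, while $|A|\ge a_0$. So $|\nu_3|Y\ge c$, and
$A$ takes at most $C|\nu_3|Y$ values. Each of them confines $v$ to an
interval of length $CLY/(R|\nu_3|)$. Summing over $\nu$, we obtain an outer
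measure at most $CL^4Y^2/R\le CYL^4R^{-1/3}$.

As $L^5R^{-1/3}=R^{-1/12}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By~\eqref{eq:low}, $Y_*\ge a_0/2$ if $R_0$ is large. We may assume that
$Y^*:=|\im z(\tau_2)|>Y_*$. For $v\in(Y_*,Y^*]$, let $\tau(v)$ be the first
$\tau\ge\tau_1$ with $|\im z(\tau)|=v$. This function is increasing, and
$(v^2+\tau(v)^2)^{1/2}\ge R_*$. Divide the levels according to the dyadic
size $R=2^jR_*$ of the latter quantity and the dyadic size $Y$ of $v$. For
each $R$ there are $O(\log R)$ values of $Y$. Lemma~\ref{le:box} gives
\begin{equation*}
 \log\frac{Y^*}{Y_*}=\int_{Y_*}^{Y^*}\frac{dv}{v}
 \le C\sum_{j\ge0}(2^jR_*)^{-1/40}\log^2(2^jR_*)\le CR_*^{-1/100}.
 \qedhere
\end{equation*}
\end{proof}

\section{Absence of flat bands}

We work on the cylinder $\mathcal C=\R\times(\R^2/\Gamma')$, where
$\nabla_y$ is replaced by $\nabla_y+i\kappa$ in all differential operators.
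Let $L_{2,b}$ and $H^2_b$ be the spaces of functions $f$ such that
$e^{b\sqrt{1+x^2}}f$ belongs to $L^2(\mathcal C)$ and $H^2(\mathcal C)$
respectively. Call $f$ \emph{rapid} if it lies in every $L_{2,b}$. For
$f\in L_{2,b}$, the transform
\begin{equation*}
 \hat f(z)=h^{-1}\sum_{j\in\Z}e^{-iz(x+2\pi j/h)}f(x+2\pi j/h,\,y)
\end{equation*}
is holomorphic in $|\im z|<b$ with values in $L^2(\R^3/\Gamma)$, and
$f=\int_0^he^{izx}\hat f(z)\,dz$. Suppose that $Z(\kappa)$ is not the whole
of $\C/h\Z$. It is then discrete, and
\begin{equation*}
 \omega_f(z)=e^{izx}P(z,\kappa)^{-1}\hat f(z)
\end{equation*}
is meromorphic and $h$-periodic in $z$. This is the case for every real
$\kappa$ and complex $\la$, because $|\im p_m|\ge h|\im z|$ when
$\re z=h/2$.

A \emph{contour} $\Upsilon$ consists of a circle $\im z=\text{const}$ in
$\C/h\Z$, oriented to the right, and of the boundaries of finitely many
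disjoint closed discs not meeting this circle. The boundaries are oriented
counterclockwise below the circle and clockwise above it. If $\Upsilon$
avoids $Z(\kappa)$, it defines a \emph{splitting} of the roots into two
classes. The \emph{upper} roots are those above the circle and outside the
discs, together with those inside a disc below the circle. The others are
the \emph{lower} roots. A root is \emph{misplaced} if it is upper with
$\im z\le0$, or lower with $\im z>0$. The splittings are exactly the
partitions with finitely many misplaced roots.

The \emph{Green operator} $Gf=\int_\Upsilon\omega_f\,dz$ depends only on the
splitting. For rapid $f$ and any circle $\im z=t$ free of roots,
\begin{equation}\label{eq:G}
 Gf=\int_{\im z=t}\omega_f\,dz
 +2\pi i\sum_{\substack{z\text{ upper}\\ \im z<t}}\Res_z\omega_f
 -2\pi i\sum_{\substack{z\text{ lower}\\ \im z>t}}\Res_z\omega_f .
\end{equation}
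If $\Upsilon\subset\{|\im z|<b\}$, then $G:L_{2,b}\to H^2_{-b}$ is bounded.
It is holomorphic in $(\kappa,\la)$ as long as $\Upsilon$ avoids the roots.
The same is true of
\begin{equation*}
 \cT_\Upsilon(\kappa,\la):L_{2,b}\to L_{2,b}\times L_{2,-b},\qquad
 f\mapsto(f+WGf,\ \cD Gf).
\end{equation*}
The elements of $\ker\cT_\Upsilon$ are rapid, so this kernel does not
depend on $b$.

Let $\cD^0(k)$ be the operator $\cD^0$ on $\R^3/\Gamma$, with $\nabla$
replaced by $\nabla+ik$. We call a root $z$ \emph{physical} if
$P(z,\kappa)u=0$ and $\cD^0(z,\kappa)u=0$ for some $u\ne0$. In the
Schr\"odinger case all roots are physical.

\begin{Le}\label{le:T}
\begin{enumerate}
\item The operator $\cT_\Upsilon(\kappa,\la)$ has closed range. The points
 $(\kappa,\la)$ where it is not injective form an analytic subset of its
 domain of definition.
\item If $\cT_\Upsilon f=0$, then every pole of $\omega_f$ is a physical
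 root.
\end{enumerate}
\end{Le}

\begin{proof}
Since $WG$ is compact, $\cT_\Upsilon$ has closed range and
finite-dimensional kernel. Near a given point, the block of $\cT_\Upsilon$
from the orthogonal complement of that kernel to that range remains
invertible. Eliminating it leaves a holomorphic family of operators defined
on a finite-dimensional space. Such an operator fails to be injective
exactly when all its maximal minors vanish. This proves (1).

For (2), note that $\cD^0Gf=(\cD^0-\cD)Gf$ is rapid. Apply $\cD^0$
to~\eqref{eq:G} with $t$ large and positive, so that the last sum is empty.
The integral contributes $O(e^{-tx})$ as $x\to+\infty$, in local $L^2$
norms. Hence the finite sum $\sum\cD^0\Res_z\omega_f$, over the upper roots
with $\im z<t$, is also $O(e^{-tx})$. Each term is $e^{izx}$ times a
polynomial in $x$ with periodic coefficients, and the exponents are
distinct modulo $h$. So each term vanishes. The lower roots are treated in
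the same way, with $t<0$ and $x\to-\infty$.

If $z_0$ is a pole of order $l$, the leading Laurent coefficient $u$ of
$P^{-1}\hat f$ lies in $\ker P(z_0,\kappa)$. The coefficient of
$x^{l-1}e^{iz_0x}$ in $\cD^0\Res_{z_0}\omega_f$ is a non-zero multiple of
$\cD^0(z_0,\kappa)u$, which must therefore be zero.
\end{proof}

\begin{Th}\label{th:flat}
Let $\la$ be real, and let $\Upsilon$ avoid $Z(\kappa)$ for all $\kappa$ in
an open disc $\mathcal B\subset\R^2$. Then $\cT_\Upsilon(\kappa,\la)$ is
injective for some $\kappa\in\mathcal B$.
\end{Th}

The rest of the section proves this theorem. We suppose that
$\cT_\Upsilon(\kappa,\la)$ has a kernel for all $\kappa\in\mathcal B$, and
begin by choosing a ray that starts in $\mathcal B$.

Consider the numbers $l+(q-q')/j$, where $l\in\Z$,
$j\in\Z\setminus\{0\}$, and $q,q'$ are eigenvalues of $\bar Q$, possibly
equal. They form a closed countable set. Fix an open interval $\mathcal I$
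at distance $c_1>0$ from it. Since $\beta N$ does not depend on $n_*$,
estimate~\eqref{eq:jackson} allows us to choose, for every long enough
$n_*$, a number $\delta>0$ with
\begin{equation}\label{eq:delta}
 20\|Q''_N\|_\infty\le\delta\le
 \tfrac12\min\bigl(1,\ c_1,\ h\beta/3,\ |q_1-q_2|\bigr).
\end{equation}
The last entry is omitted in the Schr\"odinger case. The conditions
\begin{equation}\label{eq:choice}
 a/\beta\in\Z+(\tfrac15,\tfrac13),\qquad 2N\sigma\in\Z+\mathcal I
\end{equation}
are open and periodic, with periods $O(1/N)$. So, for $N$ large, they hold
at some point $(a,\sigma)\in\mathcal B$. We fix $n_*$, $\delta$ and
$\sigma$.

The set of pairs $(z,t)$ with $t\in\C$ and $z\in Z(t,\sigma)$ is an
analytic curve; it is not the whole space, by~\eqref{eq:thomas}. Over the
complement of a countable set of values of $t$, this curve is locally the
graph of a holomorphic function $z(t)$. We move $a$ slightly, so that the
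line $\re t=a$ misses this countable set. The ray is now fixed, and
$a_0\ge\beta/5$.

\begin{Le}\label{le:cont}
There are finitely many continuous branches of roots
$z_1(\tau),\dots,z_J(\tau)$, defined for large $\tau$, with the following
properties. The limits $Y_j=\lim_{\tau\to\infty}\im z_j(\tau)$ exist, are
finite, and satisfy $|Y_j|\ge\beta/6$. For every large $\tau$ there is a
splitting of $Z(\kappa(\tau))$ for which $\cT$ has a kernel and whose
misplaced roots are among the $z_j(\tau)$.
\end{Le}

\begin{proof}
By the choice of $a$, the pairs $(z,\tau)$ with $z\in Z(\kappa(\tau))$ form
a disjoint union of maximal continuous branches. A compact set meets only
finitely many of them, and a branch can terminate at a finite $\tau$ not
belonging to its domain only if $|\im z|\to\infty$ there. By
Theorem~\ref{th:B}, this does not happen as $\tau$ increases. So each
branch is defined either on $[0,\infty)$, or on an interval
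$(\tau_-,\infty)$, with $\im z\to\pm\infty$ as $\tau\to\tau_-$.

Give a branch of the first kind the class that $\Upsilon$ assigns to
$z(0)$. Declare a branch of the second kind upper if it comes from
$+i\infty$, and lower otherwise. A branch can be misplaced at some time
only if it is misplaced at $\tau=0$ or has met the real axis by that time.
By~\eqref{eq:thomas}, real roots occur only for $\tau\le\tau_0$. Hence only
finitely many branches $z_1,\dots,z_J$ are ever misplaced. By
Theorem~\ref{th:B}, the misplaced roots stay in a fixed strip
$|\im z|<b-1$, and $|\im z_j|$ converges. By~\eqref{eq:low},
$|\im z_j|\ge\beta/6$ for large $\tau$, so $\im z_j$ converges too.

We have thus defined a splitting for each $\tau\ge0$. A contour in
$|\im z|<b$ that gives this splitting at one value of $\tau$ also gives it
at nearby values. So $\cT$ is an analytic function of $\tau\in[0,\infty)$,
equal to $\cT_\Upsilon$ near $\tau=0$. Now
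$\cT_\Upsilon((t,\sigma),\la)$ has a kernel for real $t$ near $a$. By
Lemma~\ref{le:T}(1), it has one for complex $t$ near $a$, and the kernel
persists along the whole ray.
\end{proof}

To estimate the residues at the $z_j$, we must separate them from the other
physical roots. Frequencies with different second coordinates are separated
by choosing $\tau$. Put $K=1+\max|q|$.

\begin{Le}\label{le:time}
There are $\epsilon>0$ and arbitrarily large $\tau$ such that the following
holds. If $|\im z-Y_j|\le\epsilon$ for some $j$, then all $m\in\Lambda$
with $|p_m|\le K$ have the same coordinate $m_2$.
\end{Le}

\begin{proof}
Fix $j$, let $\epsilon\le\beta/12$, and let $T$ be large. We estimate the
measure of the set of $\tau\in[T,T+1]$ for which the assertion fails. The
constants do not depend on $\epsilon$ and $T$.

For $(A,B)\in(a,\sigma)+\Lambda'$, let $r(\tau)$ be the solution of
$r^2+(A+i\tau)^2+B^2=0$ whose imaginary part has the sign of $Y_j$. Thus
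$|\im r|$ is the function $\psi$ of Lemma~\ref{le:mon} with $g=B^2$.
Suppose that, at some time in $[T,T+1]$, one has $|p_m|\le K$ and
$|\im z-Y_j|\le\epsilon$. Then \eqref{eq:p} gives $|A|\le C$ and
$|X|\ge cT$, and consequently $|z+m_1-r|\le C/T$. From
$dr/d\tau=(\tau-iA)/r$ and $\re r\,\im r=-A\tau$ we get, on the whole
interval,
\begin{equation}\label{eq:speed}
 \frac{d}{d\tau}\im r=O(1/T),\qquad
 \frac{d}{d\tau}\re r=-\frac{\im r}{A}+O(1/T).
\end{equation}

At a bad time there are two such pairs $(A,B)$ and $(A',B')$, with
$A\ne A'$, whose functions $r,r'$ satisfy $\dist(r-r',h\Z)\le C/T$.
By~\eqref{eq:speed}, the corresponding functions $\psi,\psi'$ obey
\begin{equation}\label{eq:pair}
 \bigl|\psi(T)-|Y_j|\bigr|\le\epsilon+C/T,\qquad
 |\psi(T)-\psi'(T)|\le C/T .
\end{equation}
Also by~\eqref{eq:speed}, the derivative of $\re(r-r')$ has modulus between
$c$ and $C$. So a given quadruple $(A,B,A',B')$ accounts for a set of bad
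times of measure at most $C/T$.

It remains to count the quadruples. There are boundedly many choices of $A$
and $A'$. By~\eqref{eq:choice}, $\bigl||A|-|A'|\bigr|\ge\beta/3$, and we may
assume that $|A'|\le|A|-\beta/3$. By \eqref{eq:psi} and~\eqref{eq:pair},
$B^2$ lies in an interval of length $CT^2(\epsilon+1/T)$. This leaves at
most $CT(\epsilon+1/T)^{1/2}$ values of $B$. Next, since $\psi\ge|A|$, we
have $\psi'(T)\ge|A'|+\beta/4$, and \eqref{eq:psi} gives $|B'|\ge cT$. Once
$A$, $B$ and $A'$ are chosen, \eqref{eq:psi} and~\eqref{eq:pair} determine
$B'^2$ up to $O(T)$. This leaves boundedly many values of $B'$.

The bad times for all $j$ together therefore have measure at most
$CJ(\epsilon+1/T)^{1/2}$. This is less than $1$ if $\epsilon$ is small and
$T$ is large.
\end{proof}

Frequencies with the same second coordinate are separated by
\eqref{eq:delta} and~\eqref{eq:choice}.

\begin{Le}\label{le:iso}
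Let $\tau$ be a large value given by Lemma~\ref{le:time}. Each $z_j(\tau)$
is interior to a closed topological disc $\cO$ that contains at most one
physical root. The boundary of $\cO$ has length at most $C/\tau$, and
$\|P(z,\kappa(\tau))^{-1}\|\le2/\delta$ on it.
\end{Le}

\begin{proof}
We use Lemma~\ref{le:dec} with $\rho=N$, with $\delta$
from~\eqref{eq:delta}, and with a constant $L$ so large that the right side
of~\eqref{eq:F} is at most $1/10$. Let us check its hypothesis for
$|\im z-Y_j|\le\epsilon$ and large $\tau$. If $m\in S$, then $|X|\ge c\tau$
by~\eqref{eq:p}. Let $n\in\Lambda$ with $0<|n|<N$. If $n_2\ne0$, then
$|\im(p_{m+n}-p_m)|=2|\eta_1n_1+\tau n_2|\ge c\tau$. If $n_2=0$, then
$n=(n_1,0,0)$, and $|\re(p_{m+n}-p_m)|=|2Xn_1+n_1^2|\ge c\tau$. In both
cases $m+n\notin S$.

Hence $|p_m+q|<\delta$ at $z_j(\tau)$, for some $m$ and $q$. Let $\cO$ be
the component of $\{z:|p_m+q|\le\delta\}$ that contains $z_j(\tau)$. Since
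$|\zeta_1|\ge c\tau$, the function $w=p_m+q$ maps $\cO$ conformally onto
$\{|w|\le\delta\}$, and $\partial\cO$ has length at most $C/\tau$. In
particular $|\im z-Y_j|\le\epsilon$ on $\cO$. We claim that
\begin{equation}\label{eq:sep}
 |p_{m+n}+q'|\ge\delta\quad\text{on }\cO,\qquad\text{if }(n,q')\ne(0,q).
\end{equation}
There are four cases; the last three use~\eqref{eq:delta}.
\begin{itemize}
\item If $n_2\ne0$, then $|p_{m+n}|>K$ by Lemma~\ref{le:time}.
\item If $n_2=0$ and $n_1\ne0$, then
 $|\im(p_{m+n}+q'-w)|=2|\eta_1n_1|\ge h\beta/3\ge2\delta$,
 by~\eqref{eq:low}.
\item If $n=(0,0,lN)$ with $l\ne0$, then
 \[p_{m+n}+q'-w=l(2N\sigma+2Nm_3+lN^2)+q'-q.\]
 Here $Nm_3$ and $N^2$ are scalar products in $\Lambda'$, hence integers.
 By~\eqref{eq:choice}, the modulus is at least $c_1\ge2\delta$.
\item If $n=0$, then $|q'-q|\ge2\delta$.
\end{itemize}

Let $\Pi$ be the projection on the frequency $m$ and on the eigenspace of
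$q$. By~\eqref{eq:sep}, the operator $D$ of Lemma~\ref{le:dec} equals
$w/\delta$ on the range of $\Pi$, and all its other entries have modulus at
least $1$. On $\partial\cO$ we thus have $\|D^{-1}\|\le1$, which gives the
bound on $P^{-1}$.

Throughout $\cO$, the block $(1-\Pi)P(1-\Pi)$ is invertible. Eliminating
it, we see that $Pu=0$ is equivalent to
\begin{equation}\label{eq:schur}
 (w+\Sigma(w))\,e=0,\qquad u=e+\Xi(w)e,\qquad e=\Pi u,
\end{equation}
where $\Sigma$ and $\Xi$ are holomorphic. The bound $\|F\|\le1/10$ gives
\begin{equation*}
 \|\Sigma\|\le\delta\,\frac{\|F\|}{1-\|F\|}\le\frac\delta9,\qquad
 \|\Xi\|\le\frac19 .
\end{equation*}
In the Schr\"odinger case $\Sigma$ is a scalar. By Rouch\'e's theorem,
$\cO$ then contains exactly one root.

In the Maxwell case, \eqref{eq:mean} shows that $e\in\C^3$ is the $m$-th
Fourier coefficient of one of the two components of $u$. At a physical
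root, the same coefficient of the equation $\cD^0(k)u=0$ reads
\begin{equation*}
 \zeta\times e=\mathcal A(w)e ,
\end{equation*}
where, by~\eqref{eq:schur}, the matrix $\mathcal A$ is holomorphic on the
disc and bounded independently of $\tau$. The first and third coordinates
of $\zeta\times e$ are $\zeta_2e_3-\zeta_3e_2$ and $\zeta_1e_2-\zeta_2e_1$.
We have $|\zeta_2|\ge\tau$ and $|\zeta|^2=2\tau^2+O(1)$. So these two
equations can be solved for $e_1$ and $e_3$, and give
\begin{equation*}
 e=e_2\,\phi(w),\qquad\phi=\zeta/\zeta_2+O(1/\tau),\qquad\phi_2=1,
\end{equation*}
with $\phi$ holomorphic and $|\phi|\le2$. The second coordinate
of~\eqref{eq:schur} now becomes $w+(\Sigma(w)\phi(w))_2=0$. Since
$|\Sigma\phi|\le2\delta/9$, this equation has exactly one solution in the
disc, again by Rouch\'e's theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:flat}]
Fix $b>1$ with $b>1+|Y_j|$ for all $j$. Take $\tau$ as in
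Lemma~\ref{le:iso}, the splitting of Lemma~\ref{le:cont}, and $f\ne0$ with
$\cT f=0$. We use~\eqref{eq:G} with $t=0$. By~\eqref{eq:thomas}, the norm
of the integral in $L_{2,-b}$ is at most $C\tau^{-1}\|f\|_{L_{2,b}}$.

The other terms are at most $J$ residues, at points $z_j(\tau)$. If
$z_j(\tau)$ is a pole of $\omega_f$, then it is the only pole in $\cO$, by
Lemmas \ref{le:T}(2) and~\ref{le:iso}. The residue is then
$(2\pi i)^{-1}\int_{\partial\cO}\omega_f\,dz$, and its norm is also at most
$C\tau^{-1}\|f\|_{L_{2,b}}$. Since $f=-WGf$, we obtain
\begin{equation*}
 \|f\|_{L_{2,b}}\le C\|Gf\|_{L_{2,-b}}\le C\tau^{-1}\|f\|_{L_{2,b}},
\end{equation*}
with $C$ independent of $\tau$. This is impossible for large $\tau$.
\end{proof}

\section{Proof of Theorems~\ref{th:M} and~\ref{th:S}}

We pass from Theorem~\ref{th:flat} to absolute continuity by a fibration
argument in the spirit of~\cite{FK1,FK2}. In the Schr\"odinger case, put
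$\mathsf A=-\Delta+V+W$ and $\Omega=\R$. In the Maxwell case, let
$\mathsf A$ be the Maxwell operator without the divergence conditions, and
put $\Omega=\R\setminus\{0\}$. Then $M$ is the part of $\mathsf A$ in the
orthogonal complement of $\ker\mathsf A$. In both cases we have to show
that the spectral projector of $\mathsf A$ vanishes on every Borel null
subset of $\Omega$. The Floquet transform in $y$ turns $\mathsf A$ into the
direct integral of self-adjoint operators $\mathsf A(\kappa)$ on
$\mathcal C$.

Call a contour rational if the height of its circle, and the centres and
radii of its discs, are rational. Let $\cE_\Upsilon$ be the set of
$(\kappa,\la)\in\R^2\times\Omega$ at which $\cT_\Upsilon$ is defined and
not injective. Let $\cE$ be the union of these sets over the countably many
rational contours, and put $\cE(\kappa)=\{\la:(\kappa,\la)\in\cE\}$.

\begin{Le}\label{le:fiber}
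For every real $\kappa$, the singular part of the spectral measure of
$\mathsf A(\kappa)$ in $\Omega$ is carried by $\cE(\kappa)$.
\end{Le}

\begin{proof}
Call a splitting \emph{natural} if no non-real root is misplaced. Let
$U\in H^2(\mathcal C)$, and suppose that $f=(-\Delta+Q)U$ is rapid. Then
$P^{-1}\hat f=\hat U$ is square integrable on $[0,h]$, so $\omega_f$ has no
real pole. Therefore
\begin{equation}\label{eq:nat}
 U=Gf\quad\text{for every natural splitting.}
\end{equation}

If $\la\in\Omega$ is an eigenvalue of $\mathsf A(\kappa)$, we obtain
$U\ne0$ in $H^2(\mathcal C)$ with $(-\Delta+Q+W)U=0$ and $\cD U=0$. In the
Maxwell case, $U\in H^1$ because its curl and divergence are in $L^2$, and
then $U\in H^2$ by~\eqref{eq:id}. Take for $\Upsilon$ a circle of small
positive rational height. By~\eqref{eq:nat}, $f=-WU$ is a non-zero element
of $\ker\cT_\Upsilon$. So all the eigenvalues in $\Omega$ lie in
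$\cE(\kappa)$.

It now suffices to show that all but countably many
$\la_0\in\Omega\setminus\cE(\kappa)$ have a neighbourhood in which the
spectrum is absolutely continuous. With $\kappa$ fixed, the roots form an
analytic curve in the variables $(z,\la)$. Apart from countably many
points, it is covered by countably many graphs of holomorphic functions
$z(\la)$, each open in the curve. We discard the values of $\la$ at the
exceptional points. For each graph we also discard the isolated zeros of
$dz/d\la$, and the isolated zeros of the restriction of $\im z$ to $\R$.

Let $\la_0$ be one of the remaining points. A branch through a real root at
$\la_0$ is real for real $\la$ near $\la_0$, and it is either constant or
has a non-zero derivative. So its imaginary part keeps a fixed sign, or
vanishes identically, on a small half-disc
$\{|\la-\la_0|<\epsilon,\ \im\la>0\}$. Hence there is a rational contour
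$\Upsilon$ that avoids the roots for all $\la$ near $\la_0$ and gives a
natural splitting throughout such a half-disc.

Let $\Phi\in C_0^\infty(\mathcal C)$. For $\la$ in the half-disc, let $U$
correspond to $(\mathsf A(\kappa)-\la)^{-1}\Phi$. Then $U\in H^2$ and
\begin{equation*}
 (-\Delta+Q+W)U=g_1,\qquad\cD U=g_2,
\end{equation*}
where $g_1$ and $g_2$ have a fixed compact support and are bounded in
$L^2$, uniformly in $\la$. In the Maxwell case this follows
from~\eqref{eq:id}, since $\div(\er E)=-\la^{-1}\div(\er\Phi_1)$ and
$\div(\mu H)=-\la^{-1}\div(\mu\Phi_2)$.

By~\eqref{eq:nat}, the function $f=g_1-WU$ satisfies $U=Gf$ and
$\cT_\Upsilon f=(g_1,g_2)$. At $\la_0$ the operator $\cT_\Upsilon$ is
injective and has closed range, so it is uniformly bounded from below near
$\la_0$. Thus $f$ is bounded in $L_{2,b}$, and $U$ is bounded in
$L_{2,-b}$. Consequently
$\langle(\mathsf A(\kappa)-\la)^{-1}\Phi,\Phi\rangle$ is bounded on a
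half-disc that does not depend on $\Phi$. By Stone's formula, the spectrum
of $\mathsf A(\kappa)$ is absolutely continuous near $\la_0$
(see~\cite[Theorem XIII.19]{RS}).
\end{proof}

Let $\mathcal Z\subset\Omega$ be a Borel null set. By Lemma~\ref{le:T},
each $\cE_\Upsilon$ is a real analytic subset of an open set of $\R^3$. By
Theorem~\ref{th:flat}, it contains no disc lying in a plane
$\la=\text{const}$. In particular it has no interior, and so it is a
countable union of analytic submanifolds of dimension at most two
(see~\cite{BM}).

Consider the projection of these submanifolds to the $\kappa$-plane. By
Sard's theorem, the points where it has rank less than two have a null
image. The remaining points are covered by countably many graphs
$\la=\gamma(\kappa)$, with $\gamma$ real analytic on a disc. None of these
functions is constant, so each $\gamma^{-1}(\mathcal Z)$ is a null set.
Hence $\cE(\kappa)\cap\mathcal Z=\emptyset$ for almost every $\kappa$. For
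these $\kappa$, Lemma~\ref{le:fiber} shows that the spectral projector of
$\mathsf A(\kappa)$ on $\mathcal Z$ is zero. The same is then true of
$\mathsf A$, and Theorems \ref{th:M} and~\ref{th:S} are proved. \qed

\end{document}
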